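\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\scalar}[1]{\left\langle #1 \right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Gu\'edon--Milman Deviation Estimates via the Pr\'ekopa--Leindler Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu\'edon and Milman bounded the deviations of $|AX|$ on all scales, where $X$ is an isotropic log-concave $\psi_\alpha$ random vector and $A$ is a matrix. We give a short elementary proof of their theorem in its full generality, including the positive and negative moment estimates, and with better exponents when $\alpha<2$. The main step is a dimension-free inequality for two separated subsets of a Euclidean ball, obtained from two applications of the Pr\'ekopa--Leindler inequality and one Gaussian integral. Paouris' large-deviation and small-ball estimates are proved along the way.
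\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\Real^n$ which has a log-concave density and is isotropic, meaning that $\E X=0$ and $\E X\otimes X=Id$. Our subject is the concentration of the Euclidean norm of a linear image of $X$. For $\alpha\in[1,2]$, one calls $X$ ``$\psi_\alpha$ with constant $b_\alpha$'' when
\[
\brac{\E|\scalar{X,y}|^p}^{1/p}\leq b_\alpha\, p^{1/\alpha}|y| \qquad \forall p\geq 2 \quad \forall y\in\Real^n ~.
\]
For $\alpha=1$ this always holds with a universal constant \cite{Borell}. We fix an $n\times n$ matrix $A$ with $\norm{A}_{HS}^2=n$, so that $\E|AX|^2=n$, and write
\[
\eta:=\frac{n}{\norm{A}_{op}^2\, b_\alpha^2} ~.
\]
The letters $c,C,c_1$, etc.\ stand for positive universal constants, which may differ from line to line. They do not depend on $\alpha$.

Paouris \cite{Paouris,PaourisSB} estimated the probability that $|AX|$ is much larger or much smaller than $\sqrt n$. Concentration of $|X|$ in a thin shell was first established by Klartag \cite{KlartagCLT}, and then reproved and quantitatively improved in \cite{FGP,KlartagPower,Fleury}. Gu\'edon and Milman \cite[Theorem 1.1]{GM} joined these regimes in a single estimate:
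\begin{equation}\label{eq:GM-dev}
\P\brac{\big||AX|-\sqrt n\big|\geq t\sqrt n}\leq C\exp\brac{-c\eta^{\frac\alpha2}\min(t^{2+\alpha},t)} \qquad \forall t\geq0 ~,
\end{equation}
and in particular $\sqrt{\Var|AX|}\leq Cn^{\frac12}\eta^{-\frac{\alpha}{2(2+\alpha)}}$. They also showed that the upper tail needs no prefactor $C$, and that in the lower tail the minimum may be replaced by $\max(t^{2+\alpha},\log\frac{c}{1-t})$. In terms of moments \cite[Theorem 1.2]{GM}, their result reads
\begin{equation}\label{eq:GM-mom}
\abs{\frac{(\E|AX|^p)^{\frac1p}}{(\E|AX|^2)^{\frac12}}-1}\leq
\begin{cases}
C|p-2|\,\eta^{-\frac{\alpha}{\alpha+2}} & 1\leq|p-2|\leq c_1\eta^{\frac{\alpha}{2(\alpha+2)}} ~,\\[1ex]
C\brac{|p-2|\,\eta^{-\frac\alpha2}}^{\frac1{\alpha+1}} & c_1\eta^{\frac{\alpha}{2(\alpha+2)}}\leq|p-2|\leq c_2\eta^{\frac\alpha2} ~,
\end{cases}
\end{equation}
where the $L_0$-norm is the geometric mean. Their proof combines random projections, the log-Sobolev inequality on $SO(n)$, Ball's bodies and one-sided centroid bodies. For negative moments it also invokes Paouris' small-ball theorem, a dependence later removed by Klartag and Milman \cite{KM}.

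Parts of this picture have since been simplified or sharpened. A short proof of Paouris' inequality, which concerns $t\geq C$, appears in \cite{ALLOPT}. For $\alpha=1$ and $A=Id$, Lee and Vempala \cite{LV} replaced $t^3$ by $t^2$ in (\ref{eq:GM-dev}), using Eldan's stochastic localization \cite{Eldan}. The thin-shell conjecture was proved by Klartag and Lehec \cite{KL}, and with the sharp constant by Chen and Klartag \cite{CK}; from the latter, Brazitikos and Milman \cite{BM} derived Gaussian bounds for the lower tail. Proofs of the Kannan--Lov\'asz--Simonovits conjecture, building on a criterion of Song and Zhang, have just appeared \cite{BKL,BK}, and a dimension-free log-Sobolev inequality in the case $\alpha=2$ has been announced \cite{OpenAI}. These last results go far beyond (\ref{eq:GM-dev}) where they apply, and their proofs are correspondingly deeper. Note also that a variance bound or a Poincar\'e inequality does not by itself produce the exponent $\eta^{\alpha/2}$ when $\alpha>1$.

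The work closest to ours is that of Li and Zadik \cite{LZ}. By a second-moment computation for $\sqrt tX+G$, with $G$ Gaussian, they reprove the bounds of order $\sqrt n$ on the Poincar\'e constant (due to Lee and Vempala) and on the log-Sobolev constant in the $\psi_2$ case (due to Bizeul \cite{Bizeul}), and then improve the second bound. We return to their method below.

\medskip
In this note we give a proof of the Gu\'edon--Milman theorem which:
\begin{itemize}
\item Treats all $\alpha$, all $A$, both tails and all scales of $t$ by one inequality.
\item Includes the small-ball and negative moment estimates.
\item Needs no random subspaces, associated convex bodies, stochastic calculus, optimal transport, or Poincar\'e or log-Sobolev inequality.
\end{itemize}

\subsection{The Results}

\begin{thm}\label{thm:dev}
Let $X$ be an isotropic random vector in $\Real^n$ with log-concave density, which is $\psi_\alpha$ with constant $b_\alpha$ for some $\alpha\in[1,2]$, and let $\norm{A}_{HS}^2=n$. Then for all $t\geq0$ and $\eps>0$:
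\begin{align}
\P\brac{\big||AX|-\sqrt n\big|\geq t\sqrt n}&\leq C\exp\brac{-c\eta^{\frac\alpha2}\min(t^{2\alpha},t^\alpha)} ~,\label{eq:dev}\\
\P\brac{|AX|\geq(1+t)\sqrt n}&\leq \exp\brac{-c\eta^{\frac\alpha2}\min(t^{2\alpha},t^\alpha)} ~,\label{eq:up}\\
\P\brac{|AX|\leq\eps\sqrt n}&\leq(6\eps)^{c\eta^{\alpha/2}} ~,\label{eq:small}\\
\sqrt{\Var|AX|}&\leq Cn^{\frac12}\eta^{-\frac14} ~.\label{eq:var}
\end{align}
\end{thm}

\begin{thm}\label{thm:mom}
Under the same hypotheses, whenever $1\leq|p-2|\leq c\eta^{\frac\alpha2}$:
\[
\abs{\frac{(\E|AX|^p)^{\frac1p}}{(\E|AX|^2)^{\frac12}}-1}\leq C\min\brac{\frac{|p-2|}{\eta^{\frac12}},\brac{\frac{|p-2|}{\eta^{\frac\alpha2}}}^{\frac1{2\alpha-1}}} ~.
\]
\end{thm}

The gain in the exponents is a by-product; our contribution is the proof.

\begin{rem}
All the statements from \cite{GM} quoted above follow, because $2\alpha\leq2+\alpha$. Indeed, $\min(t^{2\alpha},t^\alpha)\geq\min(t^{2+\alpha},t)$, which gives (\ref{eq:GM-dev}) and its version for the upper tail. The refined lower tail is the better of (\ref{eq:dev}) and (\ref{eq:small}). The variance bound follows from (\ref{eq:var}) if $\eta\geq1$, and from $\Var|AX|\leq n$ otherwise.

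For (\ref{eq:GM-mom}), let $c\leq1$ be the constant in Theorem \ref{thm:mom}, and take $c_1=c$, $c_2=c^4$. If either range in (\ref{eq:GM-mom}) is non-empty then $c\eta^{\frac{\alpha}{2(\alpha+2)}}\geq1$, so $\eta\geq1$ and both ranges lie in that of Theorem \ref{thm:mom}. The two terms of the minimum then give the two lines of (\ref{eq:GM-mom}).
\end{rem}

\subsection{The Approach}

Our tool is the Pr\'ekopa--Leindler inequality (see \cite{Gardner}): if $\lambda\in(0,1)$ and the integrable functions $u,v,w\geq0$ on $\Real^n$ satisfy $u(x)^{1-\lambda}v(x')^\lambda\leq w((1-\lambda)x+\lambda x')$ for all $x,x'$, then $(\int u)^{1-\lambda}(\int v)^\lambda\leq\int w$. In particular, marginals of log-concave functions are log-concave, and hence so are linear images and independent sums of log-concave vectors. We will also quote, once, Borell's lemma \cite{Borell} in the form $\E|Z|^4\leq C(\E|Z|^2)^2$ for log-concave $Z$; it is needed only when $\eta$ is below a universal constant.

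The main step is the following estimate, in which $B_2^n$ is the Euclidean unit ball.

\begin{thm}\label{thm:two}
Let $Z$ be a random vector in $\Real^n$ whose law $\mu$ has a log-concave density. Let $S,T\subset RB_2^n$ be Borel sets at distance at least $d$ from each other. Then for every $s>0$:
\[
\mu(S)\,\mu(T)\leq\exp\brac{-\frac{sd^2}{16R}}\sup_{|y|\leq s}\E e^{\scalar{Z,y}} ~.
\]
\end{thm}

The right-hand side is a Chernoff bound for a linear functional at level $d^2/(16R)$, and linear functionals are exactly what the $\psi_\alpha$ condition controls. Theorem \ref{thm:dev} is obtained by taking $S$ and $T$ to be balls and shells. The ingredients, and their origins, are as follows.

\begin{itemize}
\item We convolve $\mu|_S$ and $\mu|_T$ with a Gaussian. Such a convolution is used in \cite{KlartagCLT,GM}, and the weight $e^{\scalar{x,y}-|x|^2/2}$ which it produces is that of stochastic localization \cite{Eldan} at a fixed time.
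\item The $L_2$-norm of each convolution, relative to the Gaussian measure, is an exponential moment of the scalar product of two independent copies of $Z$. This is the truncated second-moment method of statistics, which Li and Zadik \cite{LZ} applied to log-concave measures before us.
\item To exploit such a bound, \cite{LZ} passes through Bayesian estimation and functional inequalities, which in the log-Sobolev case requires a substantial entropy contraction lemma. We instead apply the Pr\'ekopa--Leindler inequality once in $x$ and once in $y$, in the spirit of Maurey's proof of Gaussian concentration \cite{Maurey}. This handles sets of arbitrarily small measure directly.
\item A small-ball bound at one radius is propagated to all smaller radii. This is usually done with a B-inequality \cite{LO,CR,BM}. We prove a crude but sufficient substitute from the peakedness inequality of Proschan \cite{Proschan} and Olkin--Tong \cite{OT}, whose short proof we include.
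\end{itemize}

Section \ref{sec:two} contains the proof of Theorem \ref{thm:two}. Theorems \ref{thm:dev} and \ref{thm:mom} are derived in Sections \ref{sec:dev} and \ref{sec:mom}, respectively, and the substitute for the B-inequality is proved in the Appendix.

\section{A two-set estimate}\label{sec:two}

\subsection{Proof of Theorem \ref{thm:two}}

The assertion is unchanged if $Z,S,T,R,d$ are multiplied by $\lambda>0$ and $s$ is divided by $\lambda$. We may therefore assume that $s=R$. With $M:=\sup_{|y|\leq R}\E e^{\scalar{Z,y}}$, which we may suppose finite, we must show that $\mu(S)\mu(T)\leq Me^{-d^2/16}$.

Let $\rho$ be the density of $\mu$, and let $G$ be a standard Gaussian vector, with density $\varphi$. Put $Q(x,y):=\scalar{x,y}-|x|^2/2$ and
\[
f_S(y):=\int_S e^{Q(x,y)}\rho(x)\,dx ~.
\]
Define $f_T$ and $f:=f_{\Real^n}$ in the same way. Since $\E e^{\scalar{x,G}}=e^{|x|^2/2}$, we have $\E f(G)=1$ and
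\begin{equation}\label{eq:second}
\E f_S(G)=\mu(S) ~,\qquad \E f_S(G)^2=\int_S\int_S e^{\scalar{x,x'}}\,d\mu(x)\,d\mu(x')\leq M\mu(S) ~.
\end{equation}

\medskip\noindent\textbf{Pr\'ekopa--Leindler in $x$.}
Write $\bar x=\frac{x+x'}2$ and $\bar y=\frac{y+y'}2$. For $x\in S$, $x'\in T$ and any $y,y'$,
\begin{align*}
Q(x,y)+Q(x',y')-2Q(\bar x,\bar y)&=\tfrac12\scalar{x-x',y-y'}-\tfrac14|x-x'|^2\\
&\leq\tfrac12|y-y'|^2-\tfrac18d^2 ~,
\end{align*}
where we used $\frac12\scalar{u,v}\leq\frac18|u|^2+\frac12|v|^2$. Also $\rho(x)\rho(x')\leq\rho(\bar x)^2$. For fixed $y,y'$, the Pr\'ekopa--Leindler inequality with $\lambda=1/2$ therefore gives
\begin{equation}\label{eq:PLx}
\sqrt{f_S(y)}\sqrt{f_T(y')}\leq e^{\frac14|y-y'|^2-\frac1{16}d^2}f(\bar y) ~.
\end{equation}

\medskip\noindent\textbf{Pr\'ekopa--Leindler in $y$.}
Multiplying (\ref{eq:PLx}) by the identity $\varphi(y)\varphi(y')=e^{-\frac14|y-y'|^2}\varphi(\bar y)^2$, we get
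\[
\big(\varphi\sqrt{f_S}\big)(y)\,\big(\varphi\sqrt{f_T}\big)(y')\leq e^{-d^2/16}\big(\varphi\sqrt f\big)(\bar y)^2 \qquad \forall y,y' ~.
\]
A second application of the inequality yields
\begin{equation}\label{eq:PLy}
\E\sqrt{f_S(G)}\;\E\sqrt{f_T(G)}\leq e^{-d^2/16}\brac{\E\sqrt{f(G)}}^2\leq e^{-d^2/16} ~.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
By H\"older's inequality, $(\E f_S(G))^3\leq(\E\sqrt{f_S(G)})^2\,\E f_S(G)^2$. Together with (\ref{eq:second}), this gives $\mu(S)\leq\sqrt M\,\E\sqrt{f_S(G)}$. The same holds for $T$. Multiply the two bounds and use (\ref{eq:PLy}). \qed

\subsection{The $\psi_\alpha$ case}

\begin{cor}\label{cor:two}
In Theorem \ref{thm:two}, suppose that $\E Z=0$ and that $(\E|\scalar{Z,y}|^k)^{1/k}\leq bk^{1/\alpha}|y|$ for all $y$ and all integers $k\geq2$, where $\alpha\in[1,2]$. Then:
\[
\mu(S)\,\mu(T)\leq2\exp\brac{-\frac12\brac{\frac{d^2}{32e\,bR}}^\alpha} ~.
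\]
\end{cor}

\begin{proof}
Assume $d>0$. Set $q:=(d^2/(32e\,bR))^\alpha$ and $s:=q^{1-1/\alpha}/(2eb)$, so that $sd^2/(16R)=q$. We have $k!\geq(k/e)^k$, $(q/k)^k\leq e^q$ and $0\leq1-1/\alpha\leq1/2$. Hence, for $|y|\leq s$,
\[
\E e^{\scalar{Z,y}}\leq1+\sum_{k\geq2}\frac{(sb)^kk^{k/\alpha}}{k!}\leq1+\sum_{k\geq2}2^{-k}\brac{\frac qk}^{k(1-1/\alpha)}\leq2e^{q/2} ~.
\]
Theorem \ref{thm:two} now bounds $\mu(S)\mu(T)$ by $2e^{-q/2}$.
\end{proof}

\section{Deviation Estimates}\label{sec:dev}

From here on we write
\[
W:=\frac{AX}{\sqrt n} ~,\qquad N:=\eta^{\frac\alpha2} ~,\qquad \Phi(t):=\brac{\frac{\sqrt\eta\,t^2}{1+t}}^\alpha ~.
\]
The function $\Phi$ is increasing, lies between $\frac14N\min(t^{2\alpha},t^\alpha)$ and $N\min(t^{2\alpha},t^\alpha)$, and satisfies $2\Phi(t)\leq\Phi(2t)\leq16\Phi(t)$.

The vector $W$ is centered, $\E|W|^2=1$, and $W$ has a log-concave density on the range of $A$, which we take as the ambient space. Since $|A^ty|\leq\norm{A}_{op}|y|$, Corollary \ref{cor:two} applies to $W$ with $b=\eta^{-1/2}$. Thus, for $S,T$ contained in the centered ball of radius $R$ and at distance at least $d$,
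\begin{equation}\label{eq:twoW}
\P(W\in S)\,\P(W\in T)\leq2\exp\brac{-cN(d^2/R)^\alpha} ~.
\end{equation}

\subsection{Deviation from the median}

Let $m$ be a median of $|W|$, and let $t>0$. Markov's inequality shows that $m\leq\sqrt2$ and that $\P(m\leq|W|\leq2)\geq1/4$. Taking $S=\set{|x|\leq m-t}$, $T=\set{m\leq|x|\leq2}$ and $R=2$ in (\ref{eq:twoW}), we obtain
\[
\P(|W|\leq m-t)\leq8e^{-c\Phi(t)} ~.
\]
Taking $S=\set{|x|\leq m}$, $T=\set{m+t\leq|x|\leq m+2t}$ and $R=2+2t$, we obtain
\[
\P(m+t\leq|W|\leq m+2t)\leq4e^{-c\Phi(t)} ~.
\]
Sum the last bound over $t,2t,4t,\ldots$, using $\Phi(2^jt)\geq(j+1)\Phi(t)$. This gives $\P(|W|\geq m+t)\leq8e^{-c\Phi(t)}$ when $c\Phi(t)\geq1$, and the same bound is trivial when $c\Phi(t)<1$. Altogether,
\begin{equation}\label{eq:median}
\P\brac{\big||W|-m\big|\geq t}\leq16e^{-c\Phi(t)} ~.
\end{equation}

\subsection{Proof of (\ref{eq:dev}), (\ref{eq:up}) and (\ref{eq:var})}

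Since $x^\alpha\geq x-1$ for $x\geq0$, we have $\Phi(t)\geq\frac12\sqrt\eta\min(t^2,t)-1$. Integrating (\ref{eq:median}) therefore gives $\E(|W|-m)^2\leq C(\eta^{-1/2}+\eta^{-1})$. In addition, $\E(|W|-m)^2\leq1+m^2\leq3$. Using the first bound for $\eta\geq1$ and the second for $\eta<1$, we find
\[
\Var|W|\leq\E(|W|-m)^2\leq C\eta^{-1/2} ~,
\]
which is (\ref{eq:var}).

The triangle inequality in $L_2$ now shows that $|1-m|\leq C\eta^{-1/4}$. If $t\geq2|1-m|$, then (\ref{eq:dev}) follows from (\ref{eq:median}) at $t/2$. Otherwise $\Phi(t)\leq(\sqrt\eta\,t^2)^\alpha\leq C$, and (\ref{eq:dev}) holds once its prefactor is large enough.

When $\Phi(t)$ exceeds a suitable universal constant $C_0\geq1$, the prefactor in (\ref{eq:dev}) is absorbed by halving $c$, and (\ref{eq:up}) follows. When $\Phi(t)\leq C_0$, we have $\sqrt\eta\,t^2\geq\Phi(t)^{1/\alpha}\geq\Phi(t)/C_0$. As $\E|W|\leq1$, the one-sided Chebyshev inequality gives
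\[
\P(|W|\geq1+t)\leq\frac1{1+t^2/\Var|W|}\leq\frac1{1+c\Phi(t)}\leq e^{-c'\Phi(t)} ~,
\]
and (\ref{eq:up}) holds in this case too.

\subsection{Proof of (\ref{eq:small})}

The next proposition is proved in the Appendix.

\begin{prop}\label{prop:amplify}
Let $D$ be a random vector with an even log-concave density, and let $F(r):=\P(|D|\leq r)$. Then for $R\geq1$ and $0<r\leq1/4$:
\[
F(r)\,F(R)\leq F(1/2)\,F(6Rr) ~.
\]
\end{prop}

Let $X'$ be an independent copy of $X$, and set $W':=AX'/\sqrt n$ and $D:=(W-W')/\sqrt2$. The vector $(X-X')/\sqrt2$ is even, isotropic, log-concave and $\psi_\alpha$ with constant $\sqrt2b_\alpha$. Applying (\ref{eq:dev}) to it gives $F(1/2)\leq Ce^{-cN}$.

By Borell's lemma $\E|D|^4\leq C$, so the Paley--Zygmund inequality gives $F(1/2)\leq1-2c_0$ for a universal $c_0\in(0,1/2)$. Take $R:=c_0^{-1/2}$, so that $F(R)\geq1-c_0$ by Markov's inequality. Then
\[
\theta:=\frac{F(1/2)}{F(R)}\leq\min\brac{1-c_0,\,2Ce^{-cN}}\leq e^{-c'N} ~.
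\]

Given $0<r\leq1/4$, let $k$ be the least integer with $(6R)^kr>1/4$. Applying Proposition \ref{prop:amplify} $k$ times, we get $F(r)\leq\theta^k$. Since $k\geq\log(\frac1{4r})/\log(6R)$, it follows that $F(r)\leq(4r)^{c''N}$, a bound which is trivial for $r>1/4$. Finally,
\[
\P(|W|\leq\eps)^2\leq\P(|W-W'|\leq2\eps)=F(\sqrt2\eps)\leq(6\eps)^{c''N} ~.
\]
This proves (\ref{eq:small}), and with it Theorem \ref{thm:dev}. \qed

\section{Moment Estimates}\label{sec:mom}

It remains to integrate the tails. Let $V:=\log|W|$ and $\Psi(s):=N\min(s^{2\alpha},s)$. Theorem \ref{thm:dev} implies that
\[
\P(|V|\geq s)\leq Ce^{-c\Psi(s)} \qquad \forall s\geq0 ~.
\]
Indeed, for the event $\set{V\geq s}$ use (\ref{eq:dev}) and $e^s\geq1+s$. For $\set{V\leq-s}$, use (\ref{eq:dev}) and $e^{-s}\leq1-s/5$ if $s\leq4$, and use (\ref{eq:small}) and $6e^{-s}\leq e^{-s/2}$ if $s\geq4$. Consequently $\E e^{a\Psi(|V|)}\leq C$ for some universal $a\in(0,1]$.

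We prove Theorem \ref{thm:mom} with $c=a/3$, so we may assume that $aN\geq1$. For $0<r\leq aN$, put $s_r:=(r/(aN))^{\frac1{2\alpha-1}}\leq1$. If $s\geq s_r$ then $a\Psi(s)/s\geq r$. Hence $rs\leq rs_r+a\Psi(s)$ for all $s\geq0$, and
\begin{equation}\label{eq:expV}
\E e^{r|V|}\leq Ce^{rs_r} ~.
\end{equation}

Write $\norm{W}_p:=(\E|W|^p)^{1/p}$, and let $V'$ be an independent copy of $V$. We estimate
\[
\Delta(r):=\log\frac{\norm{W}_r}{\norm{W}_{-r}}=\frac1r\log\E e^{r(V-V')}=\frac1r\log\E\cosh(r(V-V')) ~.
\]
Let $r_0:=(aN)^{\frac1{2\alpha}}=a^{\frac1{2\alpha}}\eta^{\frac14}$. Then $r_0\leq aN$ and $s_r=r_0^{-1}(r/r_0)^{\frac1{2\alpha-1}}$. If $r_0\leq r\leq aN$, then $rs_r\geq1$, and (\ref{eq:expV}) gives
\[
\Delta(r)\leq2s_r+\frac Cr\leq C's_r ~.
\]
If $0<r\leq r_0$, we use the inequality $\cosh(\lambda u)\leq1+\lambda^2\cosh u$ for $\lambda=r/r_0\leq1$, and then (\ref{eq:expV}) at $r_0$, to get
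\[
\Delta(r)\leq\frac r{r_0^2}\,\E\cosh(r_0(V-V'))\leq\frac{Cr}{r_0^2} ~.
\]
In each case we have obtained the smaller of $r/r_0^2$ and $s_r$, up to a constant. Thus
\begin{equation}\label{eq:Delta}
\Delta(r)\leq C\min\brac{\frac r{\eta^{\frac12}},\brac{\frac rN}^{\frac1{2\alpha-1}}} \qquad \forall r\in(0,aN] ~.
\end{equation}

Now let $1\leq|p-2|\leq aN/3$ and take $r=3|p-2|$. Both $p$ and $2$ belong to $[-r,r]$, and $\norm{W}_2=1$, so the monotonicity of $L_p$-norms gives $|\log\norm{W}_p|\leq\Delta(r)$. Since $\Delta(r)\leq C$ by (\ref{eq:Delta}), we conclude that $|\norm{W}_p-1|\leq C'\Delta(r)$. Theorem \ref{thm:mom} follows from (\ref{eq:Delta}). \qed

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:amplify}]
Let $\rho$ be the density of $D$ multiplied by the indicator of $\set{|x|\leq R}$. It is even and log-concave, with integral $F(R)$. For a fixed vector $v$, set
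\[
g_v(y):=\int_{|x-y|\leq r}\rho(x)\rho(x-v)\,dx ~.
\]
This function of $y$ is a marginal of a log-concave function, so it is log-concave. The substitution $x\mapsto v-x$ shows that $g_v(v)=g_v(0)$. Therefore $g_v(0)\leq g_v(\delta v)$ for $\delta:=2r\leq1/2$. Integrating in $v$ and setting $x'=x-v$, we arrive at the peakedness inequality
\[
F(r)\,F(R)\leq\iint_{|(1-\delta)x+\delta x'|\leq r}\rho(x)\rho(x')\,dx'\,dx ~.
\]
Wherever the integrand is non-zero we have $|x'|\leq R$, and so
\[
|x|\leq\frac{r+\delta R}{1-\delta}\leq6Rr ~.
\]
For each such $x$, the variable $x'$ ranges over a ball of radius $r/\delta=1/2$. The integral of $\rho$ over a ball of this radius is an even log-concave function of the center, so it is largest at the origin (Anderson's inequality), where it equals $F(1/2)$. The double integral is thus at most $F(6Rr)F(1/2)$.
\end{proof}

\end{document}
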